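# Speed limits for splitting a matter wave with an optical lattice and a magnetic force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast an optical lattice of peak depth $V$ and wave number $k$ can separate the two arms of a matter-wave beam splitter in momentum. For a standing wave modulated only in intensity, the limiting rate is $(2/\pi)Vk$. A uniform magnetic force raises this limit exactly when it exceeds $Vk/\pi$, and at most to $Vk$. We give the limit in closed form for every force. If the lattice can also be moved, the limit is $(4/\pi)Vk$, whatever the force. The upper bounds hold for all waveforms and depths on the untruncated momentum ladder. Explicit chirped square waves attain them asymptotically in deep lattices, for any population ratio of the arms.

PACS numbers: 03.75.-b, 03.75.Dg, 37.10.Jk

Matter-wave interferometers measure accelerations, rotations and fundamental constants [1]. Their sensitivity grows with the momentum separation of the arms, which is produced by Bragg diffraction [2] or by accelerating one arm in an optical lattice [3,4]. Interferometers have reached $408\hbar k$ with twin lattices [5] and $600\hbar k$ with Floquet states [6]. Laser power limits the lattice depth and free fall limits the time, so the separation gained per unit time at a given depth is a basic figure of merit.

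A moving lattice of peak-to-peak depth $V$ exerts a force of at most $Vk$. This limits the separation rate of any scheme that drives one arm at a time. Twin lattices [5,7] drive both arms, each with half the peak depth, and have the same limit. Weidner and Anderson [8] proposed holding the arms in the two sidebands, of depth $VJ_1(\alpha)$, of a sinusoidally shaken lattice. This allows up to $2\max J_1\,Vk\approx1.16\,Vk$. Loss limits have recently been computed for Bloch oscillations and for a family of periodic drives [9,10]. For arbitrary waveforms, the only bound on the rate that we know is the elementary one, $2Vk$.

Zhai *et al.* [11] took a different route. They accelerated a condensate with a pulsed magnetic gradient, observed its asymmetric diffraction by a static standing wave, and proposed magnetic driving as an alternative to a moving lattice. They estimated a transfer of $110\hbar k$. That momentum is common to all diffraction orders, so it does not by itself separate them. It has remained open how much a magnetic force can contribute to the separation, and how it compares with a moving lattice.

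In this paper, we answer both questions by optimizing over all waveforms. We bound the growth of the whole diffraction pattern and construct beam splitters that attain the bound.

Our model is as follows. Length, momentum and energy are measured in $1/k$, $\hbar k$ and $E_r=\hbar^2k^2/2m$, and time in $\hbar/E_r$. Noninteracting atoms in one internal state obey

$$
i\partial_t\psi=\left[p^2+u(t)e^{2ix}+u^*(t)e^{-2ix}-F(t)x\right]\psi,\qquad |u|\le q. \tag{1}
$$

Here $V=4qE_r$, so the force $Vk$ equals $4q$ in these units. The magnetic force $F$ is uniform over the cloud. We consider two cases.

In case A the standing wave is static, as in Ref. [11]. The controls satisfy $0\le u(t)\le q$ and $|F(t)|\le4qf$, and we define

$$
\Gamma=\begin{cases}
2/\pi, & 0\le f\le 1/\pi,\\
f+1/\pi, & 1/\pi\le f\le 1/2,\\
f+\sin(\pi f)/\pi, & 1/2\le f\le 1,\\
1, & f\ge1.
\end{cases} \tag{2}
$$

Equivalently, $\Gamma=\max\{2/\pi,\ \min(f,1)+\sin(\pi d)/\pi\}$, where $d$ is the point of $[1/2,1]$ nearest to $f$.

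In case B the lattice can move. Then $u(t)$ is complex, $F(t)$ is unrestricted, and we define

$$
\Gamma=4/\pi. \tag{3}
$$

Below, $C$ and $c$ denote positive constants that may change from line to line. They depend only on $f$ and, in the second result, on $k_0$.

*Our first result is an upper bound.* Let the initial momentum lie in an interval of width $\Delta$. For any $q$, any controls of duration $T$ and any $0<\eta\le1$, there is an interval $I$ such that the final momentum satisfies

$$
|I|\le\Delta+4qT(\Gamma+C\eta),\qquad
\Pr(p\notin I)\le\frac{C(1+q)}{\eta^5q^2T^2}. \tag{4}
$$

*Our second result is that this rate is attained.* Start from a plane wave $|k_0\rangle$ with noninteger $k_0$, such as the magnetically launched condensate of Ref. [11]. Choose amplitudes with $|c_1|^2+|c_2|^2=1$, an integer $N\ge1$ and $0<\varepsilon\le1/3$. Suppose that

$$
\delta:=C\left[\ln^2(N/\varepsilon)/q\right]^{2/5}\le1/5 .
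$$

Then admissible controls produce $c_1|k_1\rangle+c_2|k_1-2N\rangle$, for some $k_1\in k_0+2\mathbb Z$ and with norm error at most $\varepsilon$, in a time

$$
T\le\frac{N}{2q\Gamma(1-\delta)}+\frac{Cq^4}{\varepsilon^3}. \tag{5}
$$

The two results match. If two orders $2N$ apart each end with population at least $w$, both must lie in $I$ once the probability in Eq. (4) is below $w$. Choosing $\eta$ accordingly gives, for an initial plane wave,

$$
T\ge\frac{N}{2q\Gamma}\left[1-C\left(\frac{1+q}{wN^2}\right)^{1/5}\right]. \tag{6}
$$

Fix $\varepsilon<\min(|c_1|,|c_2|)$, and let $q\to\infty$ with $N\gg q^5$ and $\ln N\ll\sqrt q$. In ordinary units, the shortest splitting time is then

$$
T_{\min}=\frac{2N\hbar}{\Gamma V}\,[1+o(1)]. \tag{7}
$$

We now derive Eq. (4). We enclose the momentum distribution between two moving fronts, in the manner of maximal-velocity estimates in position space [12]. The new element is that the speed of each front is set by the local spectrum of the drive, for which the two fronts compete.

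Put $A=\int_0^tF\,dt'$ and $X=2\int_0^tA\,dt'$. In the frame that moves with $X$, the force disappears and $u$ is replaced by $W=ue^{2iX}$. The laboratory momentum is $p+A$.

There is nothing to prove unless the probability bound in Eq. (4) is below one, so we assume this, with $C$ large. Set $L=\eta qT$ and divide $[0,T]$ into equal windows of length $\tau$, with $1/2\le\eta L\tau\le1$. Our assumption gives

$$
L\ge1,\qquad q\tau^2\le\eta,\qquad 4q\tau\le\eta L. \tag{8}
$$

The fronts $b_+$ and $b_-$ start a distance $5L$ above and below the initial interval. For the window beginning at $t_0$, define

$$
\hat W(v)=\frac1\tau\int_0^\tau W(t_0+t)e^{4ivt}\,dt,\qquad
a_\pm=\max_{|v-b_\pm|\le3L}|\hat W(v)|. \tag{9}
$$

During this window we advance $b_\pm$ by $\pm4\tau a_\pm$. Thus $b_+-b_-\ge10L$ at all times.

Few atoms overtake these fronts. Let $g_0$ be a smooth nondecreasing function, equal to $0$ below $0$ and to $1$ above $1$. Put $s=4\tau a_+$ and $g(p)=g_0[(p-b_+-s)/L]$. In the interaction picture started at $t_0$, the coupling is

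$$
H_I(t)=W(t_0+t)\Lambda(t)+\mathrm{h.c.},\qquad \Lambda(t)|p\rangle=e^{4i(p+1)t}|p+2\rangle .
$$

Iterating the Heisenberg equation gives the identity

$$
\langle g\rangle_\tau-\langle g\rangle_0
=\int_0^\tau\!\langle i[H_I(t),g]\rangle_0\,dt
-\int_0^\tau\! dt\int_0^t\! dt'\,\langle[H_I(t'),[H_I(t),g]]\rangle_{t'}. \tag{10}
$$

We have $[\Lambda,g]=-\Lambda D$, where $D(p)=g(p+2)-g(p)\ge0$ vanishes unless $|p+1-b_+|\le3L$. The first term of Eq. (10) is therefore at most

$$
2\tau a_+\!\int\! D(p)\,|\psi(p)\psi(p+2)|\,dp
\le\tau a_+\langle g(p+2)-g(p-2)\rangle_0
\le s\langle g'\rangle_0+\frac{Cq\tau}{L^3}.
$$

For a plane wave, the integral is a sum over orders. In the second term we use

$$
\|D\|\le C/L,\qquad \|[\Lambda^{\pm1},D]\|\le C/L^2,\qquad \|[\Lambda(t')^{\pm1},\Lambda(t)]\|\le8|t-t'| .
$$

This bounds it by $Cq^2\tau^2(\tau/L+1/L^2)$. Also, $g(p)+sg'(p)\le g(p+s)+Cs^2/L^2$, and $g(p+s)$ is the step located at the old front.

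The expectation of the step that travels with the front starts at zero. After all $T/\tau$ windows it is consequently at most

$$
\frac{CqT}{L}\left(\frac1{L^2}+q\tau^2+\frac{q\tau}{L}\right)\le\frac{C(1+q)}{\eta^5q^2T^2}.
$$

The same argument applies to the lower front. This proves the probability bound in Eq. (4), with $I=[b_--L,\,b_++L]$.

It remains to bound $a_++a_-$. An overbar denotes the average over a window. If a phase advances uniformly at a rate of magnitude at least $4L$, the window average of a fixed bounded periodic function of it differs from its mean by $O(1/L\tau)=O(\eta)$.

In case B, write $a_\pm=\mathrm{Re}\,\overline{We^{i\vartheta_\pm}}$, where the phases $\vartheta_\pm$ are linear in time. Their rates differ by at least $16L$. Hence

$$
a_++a_-\le q\,\overline{\left|e^{i\vartheta_+}+e^{i\vartheta_-}\right|}
=2q\,\overline{\left|\cos\tfrac12(\vartheta_+-\vartheta_-)\right|}
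\le q\left(\frac4\pi+C\eta\right). \tag{11}
$$

Summing over windows gives the length bound in Eq. (4).

In case A, Eq. (8) shows that $2X$ is linear within a window up to $O(\eta)$. Thus $|\hat W(v)|=\overline{u\cos\vartheta}+O(\eta q)$, where $\vartheta$ advances at the rate $4[v+A(t_0)]$. Let $B_\pm=b_\pm+A$ be the laboratory positions of the fronts, and call a front fast if $|B_\pm|\ge4L$ at $t_0$.

The positive part of a cosine has mean $1/\pi$. If both fronts are fast, the condition $0\le u\le q$ therefore gives

$$
4\tau(a_++a_-)\le4q\tau\,(2/\pi+C\eta). \tag{12}
$$

Now assume only that the upper front is fast. Since $a_-\le\bar u$ and $\cos\pi d\le0$,

$$
a_+-a_-\cos\pi d\le\overline{u(\cos\vartheta-\cos\pi d)}+C\eta q
\le q\left(\frac{\sin\pi d}{\pi}-d\cos\pi d+C\eta\right).
$$

The changes of $A$ and $B_-$ over the window obey $4\tau a_-=\Delta A-\Delta B_-\le4qf\tau-\Delta B_-$. We multiply this by $\mu=1+\cos\pi d\in[0,1]$ and add it to $4\tau$ times the preceding inequality. Since $f+(f-d)\cos\pi d=\min(f,1)$, the result is

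$$
4\tau(a_++a_-)\le4q\tau\left[\min(f,1)+\frac{\sin\pi d}{\pi}+C\eta\right]-\mu\,\Delta B_-. \tag{13}
$$

If the lower front is fast, the same bound holds with $+\mu\,\Delta B_+$ as the last term.

To combine these bounds, let $\chi(B)$ equal $1$ for $|B|\le4L$ and $0$ for $|B|\ge5L$, and be linear in between. The fronts are at least $10L$ apart, so if one has $\chi>0$, the other is fast and has $\chi=0$. Weighting Eqs. (12) and (13) by $1-\chi$ and $\chi$, we obtain in every window

$$
4\tau(a_++a_-)\le4q\tau(\Gamma+C\eta)+\mu\left[\chi(B_+)\Delta B_+-\chi(B_-)\Delta B_-\right].
$$

Each sum $\sum\chi(B)\Delta B$ differs from $\int\chi\,dB$, whose modulus is at most $10L$, by at most $\sum(\Delta B)^2/L\le Cq^2\tau T/L$. Both contributions are $O(\eta qT)$. This completes the proof of Eq. (4).

We next construct the splitters of Eq. (5). They consist of slow preparation, a fast stage and slow recollection.

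In the fast stage, arm 1 follows a trajectory $y(t)$ with $\dot y=2P$ and $P=P_0+Gt$. The lattice amplitude is the chirped square wave $u=h(\theta)$, with $\theta=2y(t)$, specified in the table. An arm at $\sigma y$ sees a comoving lattice whose amplitude $Q$ is the mean of $h(\theta)e^{i\sigma\theta}$.

| Case | $h(\theta)$ | $F$ | Arm 2 at | $Q_1$ | $Q_2$ |
|---|---|---|---|---|---|
| A, $f\le1/\pi$ | $q$ if $\cos\theta>0$, else $0$ | $0$ | $-y$ | $q/\pi$ | $q/\pi$ |
| A, $f>1/\pi$ | $q$ if $\cos\theta>\cos\pi d$, else $0$ | $4q(1-\delta)\min(f,1)$ | $0$ | $q\sin(\pi d)/\pi$ | $qd$ |
| B | $q\,\mathrm{sgn}\cos\theta$ | $0$ | $-y$ | $2q/\pi$ | $2q/\pi$ |

We take $G=F+4(1-\delta)Q_1$. In each row the momentum separation then grows at the rate $4q\Gamma(1-\delta)$. We must show that the quantum state follows these trajectories.

In the frame of an arm, with $\xi=x-\sigma y$, the Hamiltonian is, up to a scalar,

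$$
p^2+2Q\cos2\xi+\lambda\xi+Y(\theta),\qquad
Y=\left[h(\theta)e^{i\sigma\theta}-Q\right]e^{2i\xi}+\mathrm{c.c.} \tag{14}
$$

Here $Y$ has zero mean in $\theta$. The tilt $\lambda=\sigma G-F$ satisfies $|\lambda|=4Q(1-\delta')$ for some $\delta\le\delta'\le1/2$.

For $Q>0$, each tilted well holds a long-lived state. Reflect $\xi$ if necessary so that $\lambda>0$, and put $\xi=\pi/4+\sqrt{\delta'}\,\zeta$. Up to a constant, the static part of Eq. (14) becomes $Q\delta'^{3/2}(-\hbar_*^2\partial_\zeta^2+U)$, with

$$
\hbar_*=(Q\delta'^{5/2})^{-1/2},\qquad U'(\zeta)=\frac{8}{\delta'}\sin^2(\sqrt{\delta'}\zeta)-4 .
$$

Our choice of $\delta$ makes $\hbar_*$ small. On $[1/2,1]$ we have $5\le U''\le16$, and the minimum lies at some $\zeta_0\in[0.70,0.75]$. Set $U(\zeta_0)=0$.

A Gaussian trial function shows that the Dirichlet ground state $\tilde\varphi$ on this interval has energy $e_0=O(\hbar_*)$. Agmon's identity [13], which follows by integration by parts, reads

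$$
\int\left[\hbar_*^2\left|(e^{\rho/\hbar_*}\tilde\varphi)'\right|^2+(U-e_0-\rho'^2)\left|e^{\rho/\hbar_*}\tilde\varphi\right|^2\right]d\zeta=0 .
$$

Take $\rho=c\max(|\zeta-\zeta_0|-0.05,\,0)$ with $c$ small. Then $U-e_0-\rho'^2\ge c$ wherever $\rho>0$. It follows that $\tilde\varphi$ and $\hbar_*\tilde\varphi'$ have norm $O(e^{-c/\hbar_*})$ on $|\zeta-\zeta_0|\ge0.1$.

Cutting $\tilde\varphi$ off smoothly between the distances $0.1$ and $0.2$ gives a normalized function $\varphi(\xi)$ supported in one well. Let $E$ be the corresponding energy and $K=p^2+2Q\cos2\xi+\lambda\xi-E$. Then

$$
\|K\varphi\|\le Cq\,e^{-c\delta^{5/4}\sqrt q},\qquad \|p^j\varphi\|\le Cq^{j/2}\quad(j\le4). \tag{15}
$$

The second bound follows from the eigenvalue equation. For $f\ge1$, arm 1 has $Q=\lambda=0$. There we take $\varphi$ to be a plane wave with momentum in $[-1,1]$, for which $K\varphi=0$.

The oscillating term $Y$ is removed by averaging to second order. Let $Z$ and $Z_2$ be the zero-mean periodic functions of $\theta$ with $\partial_\theta Z=Y$ and $\partial_\theta Z_2=Z$. Define

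$$
\Phi=\varphi+\frac{\varphi_1}{4P}+\frac{\varphi_2}{(4P)^2},\qquad
\varphi_1=-iZ\varphi,\qquad \varphi_2=-\left(KZ_2+\tfrac12Z^2\right)\varphi .
$$

Using $\dot\theta=4P$ and $\dot P=G$, direct substitution gives

$$
(i\partial_t-K-Y)\Phi=-K\varphi-\frac{(K+Y)\varphi_2}{(4P)^2}-\frac{iG}{P}\left[\frac{\varphi_1}{4P}+\frac{2\varphi_2}{(4P)^2}\right]. \tag{16}
$$

By Eq. (15), the norm of the right side is at most $\|K\varphi\|+Cq^3/P^2$.

To fill all wells, we form the Bloch sum

$$
e^{-iEt}\sum_j e^{i\pi j(k_0-\sigma P_0-\lambda t)}\,\Phi(\xi-\pi j,t).
$$

Its terms have disjoint supports, so its residual per lattice period has the same norm as Eq. (16). The plane wave needs no such sum, and we choose it with the same quasimomentum.

The fast stage lasts at most $CN/q$, and $\int dt/P^2\le1/(GP_0)$ with $G\ge cq$. By unitarity, the accumulated error is at most

$$
CNe^{-c\delta^{5/4}\sqrt q}+Cq^2/P_0. \tag{17}
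$$

This is $O(\varepsilon)$ for our $\delta$ and for $P_0=Cq^2/\varepsilon$. By linearity, the same holds for any superposition of the two arms.

We stop when the separation is within $O(1)$ of $2N$ and the total magnetic impulse is an even integer. The laboratory momenta then lie in $k_0+2\mathbb Z$ again. This takes at most the first term of Eq. (5). At both ends of the stage, Eq. (15) shows that each arm occupies a cluster of $O(\sqrt q/\varepsilon)$ consecutive orders, up to an error $O(\varepsilon)$. The two clusters are disjoint.

The slow stages use weak resonant pulses with $F=0$, a standard tool of state engineering [14]. The transition from order $n$ to $n+1$ has frequency $\nu_n=4|2n+1+k_0|$. These frequencies differ from each other and from zero by at least $4\,\mathrm{dist}(k_0,\mathbb Z)>0$.

Apply $u=2u_0[1+\cos(\nu_nt+\alpha)]$, which is admissible in both cases for small $u_0$. In the interaction picture it couples $n$ and $n+1$ resonantly, with strength $u_0$ and a phase set by $\alpha$. The remaining terms oscillate, and their time integral has operator norm $O(u_0)$, uniformly in $n$. One integration by parts shows that they change the propagator by $O(u_0)$ for durations up to $\pi/2u_0$.

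We can thus perform any two-level rotation of neighboring orders with error $O(u_0)$. Each rotation gets a slot of length $\pi/2u_0$, so that all free phases are known in advance.

A state on $M$ consecutive orders can be collected into any one of them by $M-1$ rotations that empty the outermost orders in turn. The reversed sequence prepares that state. We use this to prepare the two clusters from $|k_0\rangle$, and later to collect each cluster into its target order. Two further $\pi$ pulses set the relative phase. If $2N$ is below the initial separation of the fast stage, we prepare the target directly.

In all, $M=O(q^2/\varepsilon)$ rotations suffice. With $u_0=\varepsilon/M$, they take a time $O(q^4/\varepsilon^3)$ and add an error $O(\varepsilon)$. Rescaling $\varepsilon$ proves Eq. (5). By continuity in $k_0$, the same controls give these populations for a sufficiently narrow wave packet.

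Finally, these results classify the ways of driving a splitter. A force below $Vk/\pi$ gives no gain, and it is best to push both arms optically. Above this threshold, it is best to hold one arm in the mean lattice, while the force and the modulation together accelerate the other. For forces of $Vk$ or more, the modulation disappears and ordinary Bloch oscillations are optimal. The best rates of a static lattice, a magnetically assisted lattice and a moving lattice stand in the ratio $2:\pi:4$. None of them depends on the population asymmetry.

The square wave also helps at finite depth. Let $w(t)$ be any single-arm waveform of fixed duration with $|w|\le2q/\pi$. Apply $u=(\pi/2)|w|\,\mathrm{sgn}\cos(4Pt-\arg w)$ to arms centered at momenta $\pm P$. As $P\to\infty$, their couplings $ue^{\pm4iPt}$ converge weakly to $w$ and $w^*$, by the Riemann–Lebesgue lemma. The Dyson series then converge term by term, so the arms undergo the evolution generated by $w$ and its mirror image. Any such waveform can therefore act on both well-separated arms at $2/\pi$ of the peak depth, compared with $1/2$ for twin lattices. The factors $1/\pi$ and $2/\pi$ are familiar from binary amplitude and phase gratings in diffractive optics [15].

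In summary, we have found the optimal rates of momentum separation for an optical lattice of bounded depth, with and without a uniform magnetic force. Magnetic driving improves on a static standing wave by up to a factor $\pi/2$, but a bounded force reaches at most $\pi/4$ of the rate of the best moving lattice.

Compared with earlier schemes, the rate $(4/\pi)Vk$ exceeds the limit of single and twin lattices by 27%, and that of the sidebands of Ref. [8] by 9%. Equation (4) shows that no waveform can sustain a higher rate. Consecutive $\pi$ pulses on one arm, as used in Ref. [6], give $Vk/\pi$, a quarter of the optimum.

The upper bound holds at every depth, but we have proved attainment only in the regime of Eq. (7). Our preparation stage is not optimized, and that regime lies beyond present experiments. The exact optimum at moderate depth remains open. Interactions and spontaneous emission are not included in Eq. (1). Neither are field curvature and state-dependent gradients [16], which act differently on the two arms and offer a way past these limits.
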